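\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\II}{\mathrm{II}_1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Spectral gap and elementary equivalence in tensor product von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that tensor products of $\II$ factors do not preserve elementary equivalence. In fact, for every separable $\II$ factor $P$, including the hyperfinite factor $R$, there is an elementary inclusion $M\preceq N$ of separable full factors such that $M\ot P$ and $N\ot P$ are not elementarily equivalent. The factor $M$ is built from amalgamated free products. When $P$ is full, we also give an explicit sentence distinguishing $R\ot P$ from $R^\omega\ot P$.
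\end{abstract}

\maketitle

\section*{Introduction}

Two $\II$ factors $M$ and $N$ are \emph{elementarily equivalent}, written $M\equiv N$, if they satisfy the same sentences of continuous logic or, equivalently, if they have isomorphic ultrapowers (see \cite{FHS14a, FHS14b}). There are continuum many equivalence classes \cite{BCI17}, even among full factors \cite{Pet26}. It is a basic problem to decide which constructions descend to these classes, and for tensor products the question is whether
\[
    M\equiv N \qquad\Longrightarrow\qquad M\ot P\equiv N\ot P.
\]
Farah and Ghasemi proved this implication when $P$ is of type $\mathrm{I}$, by means of a Feferman--Vaught theorem for direct integrals \cite{FG24}. The analogous statement for $\mathrm{C}^*$-algebras is false (see \cite[Section 3.10]{FHL21}), and Peterson recently showed that free products of $\II$ factors do not preserve elementary equivalence \cite{Pet26}. To our knowledge, the implication above had not been decided for any $\II$ factor $P$. We decide it for all separable ones:

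\begin{thmalpha}[{Theorem~\ref{thm:main}}]\label{introthm:A}
For a separable finite factor $P$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
    \item $P$ is finite dimensional;
    \item $M\ot P\equiv N\ot P$ for all $\II$ factors $M\equiv N$;
    \item $M\ot P\equiv N\ot P$ for every elementary inclusion $M\preceq N$ of separable full $\II$ factors.
\end{enumerate}
\end{thmalpha}

\noindent In particular, the theory of a factor $M$ does not determine the theory of its McDuff stabilization $M\ot R$.

Our starting point is a technique of Garcia Guinto, Giritlioglu, Kumar R., Lee, and Nelson \cite{GGKLN26}. They change the amalgam of a free product in order to present the same algebra as a different amalgamated free product, and then confine a relative commutant in the ultrapower to the new amalgam. Their goal is irreducibility. We use several such presentations of one algebra to realize finitely many prescribed subalgebras as relative commutants with spectral gap. Since spectral gap implies definability, as emphasized by Goldbring \cite{Gol23}, this yields a factor $M$ containing a definable copy of arithmetic in which the number $n$ is a generating tuple of $M_{2^n}(\C)$. The ultrapower $M^\omega$ has nonstandard numbers as well, and no formula in $M^\omega$ can separate these from the standard ones. In $M^\omega\ot P$ this becomes possible, because only the standard numbers can be conjugated into $P$. Here we exploit the difference between $M^\omega\ot P$ and $(M\ot P)^\omega$, a phenomenon that appears as an obstacle in \cite[Section 4]{GGKLN26}.

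Two difficulties remain. First, a sentence cannot name the parameters that define our copy of arithmetic, so we must control every tuple in $M\ot P$ that approximately imitates them. Proposition~\ref{prop:step} does this by showing that errors do not accumulate under the successor operation. Second, $P$ may contain copies of arithmetic of its own. We therefore let $M$ depend on $P$ and finish with a diagonal argument: a single formula codes all sets of standard numbers in $M^\omega\ot P$, whereas in $M\ot P$ it must miss a definable one.

When $P$ is full, no arithmetic is needed and $M$ can be taken to be hyperfinite:

\begin{thmalpha}[{Theorem~\ref{thm:full}}]\label{introthm:B}
Let $P$ be a separable full $\II$ factor. Then $R\ot P\not\equiv R^\omega\ot P$ for every free ultrafilter $\omega\in\beta\N\setminus\N$.
\end{thmalpha}

\noindent For example, $R\ot L\F_2\not\equiv R^\omega\ot L\F_2$ even though $R\preceq R^\omega$.

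Several other ingredients have precedents. Quantum expanders were applied to the model theory of tracial von Neumann algebras by Farah, Jekel, and Pi \cite{FJP23}. Detecting group elements with a diagonal subalgebra follows Ioana, Popa, and Vaes \cite{IPV13}. Lemma~\ref{lem:matricial} is in the spirit of the internality theorem of Alekseev, Liu, and Thom \cite{ALT26} (see also \cite{AT26}). It is much easier than that theorem, which we do not use, since it starts from an approximate solution. Finally, the study of sets coded by nonstandard numbers goes back to Scott \cite{Sco62}.

\section{Preliminaries}

All von Neumann algebras carry a faithful normal tracial state $\tau$, and \emph{separable} refers to $\|\cdot\|_2$. We write $D\leq A$ for a unital von Neumann subalgebra, $E_D$ for the trace-preserving conditional expectation, $(A)_1$ for the unit ball, and $\U(A)$ for the unitary group. We let $\N=\{0,1,2,\ldots\}$ and fix a free ultrafilter $\omega$ on $\N$. For a tuple $s=(s_1,\ldots,s_n)$ we set
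\[
    \|s\|_2^2:=\frac1n\sum_{j=1}^n\|s_j\|_2^2,
\]
and distances between tuples refer to this norm. Expressions such as $usu^*$, $[s,x]$, and $E_D(s)$ are read entrywise. Considering the element of minimal norm in the closed convex hull of $\{usu^*\colon u\in\U(D)\}$ gives
\begin{equation}\label{eqn:averaging}
    \|s-E_{D'\cap A}(s)\|_2\leq\sup_{u\in\U(D)}\|[s,u]\|_2.
\end{equation}

The \emph{basic formulas} are generated from the expressions $\operatorname{Re}\tau(p(x))$, for $*$-polynomials $p$ over $\mathbb{Q}(i)$, by the following operations: rational linear combinations, products, $\max$, $\min$, $f\mapsto|f|^{1/2}$, and $\sup$ or $\inf$ of a variable over the unit ball or the unitary group. By a \emph{formula} we mean a limit of basic formulas that is uniform over the unit balls of all $\II$ factors. These are the usual definable predicates of \cite{FHS14a}. Formulas are uniformly $\|\cdot\|_2$-continuous and commute with ultraproducts (\L o\'s's theorem). One may also quantify over pairs of anticommuting self-adjoint unitaries, since such pairs lift from ultraproducts of $\II$ factors. We write $A\equiv B$ if all formulas without free variables agree in $A$ and $B$, and $A\preceq B$ if $A\leq B$ and all formulas agree on tuples from $A$.

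A function on $(A)_1^n$ is \emph{definable} in $A$ if it is a uniform limit of formulas with parameters from $A$. A non-empty closed set $X\subset(A)_1^n$ is \emph{definable} if $\dist(\,\cdot\,,X)$ is, and a subalgebra is definable if its unit ball is. We will use the following standard facts (see \cite[Section 9]{BBHU08}).
\begin{enumerate}[label=(D\arabic*)]
    \item\label{D1} Suppose that a definable function $f\geq0$ vanishes on $X$, and that $f(x_k)\to0$ implies $\dist(x_k,X)\to0$. Then $X$ is definable.
    \item\label{D2} The supremum or infimum of a definable function over a definable set is definable. In particular, products and coordinate projections of definable sets are definable.
    \item\label{D3} If $f$ and $X$ are definable in $A$, then $(x_i)_i\mapsto\lim_\omega f(x_i)$ and $X^\omega$ are definable in $A^\omega$.
    \item\label{D4} If $D\leq A$ is definable, then so are $\U(D)$ and $D'\cap A$. If $D$ is moreover a $\II$ factor and $f$ and $X$ are definable in $D$, then $f\circ E_D$ and $X$ are definable in $A$.
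\end{enumerate}
In \ref{D4}, the assertion about $D'\cap A$ follows from \eqref{eqn:averaging}, and the last assertion follows by restricting quantifiers to $D$.

A finite tuple $g$ of unitaries has \emph{spectral gap} in $A$ if there is a $\kappa>0$ such that
\begin{equation}\label{eqn:gap}
    \|x-E_{g'\cap A}(x)\|_2^2\leq\kappa^2\sum_j\|[g_j,x]\|_2^2\qquad x\in A.
\end{equation}
In this case $g'\cap A$ is definable by \ref{D1}.

\begin{lem}\label{lem:legs}
Let $M$ and $P$ be $\II$ factors, and suppose some tuple $g$ has spectral gap in $M$ with $g'\cap M=\C$. Then the same holds for $g$ in every $N$ with $M\leq N\leq M^\omega$. Moreover, $N$ is a full factor, and both $N$ and $P$ are definable in $N\ot P$.
\end{lem}
\begin{proof}
Inequality \eqref{eqn:gap}, with $E_{g'\cap M}=\tau$, passes to $M^\omega$ and hence to $N$. So $N$ is a full factor. Since \eqref{eqn:gap} is an inequality between positive operators on $L^2(N)$, it can be tensored with the identity on $L^2(P)$. Thus $g$ has spectral gap in $N\ot P$ with relative commutant $P$. Consequently $P$ is definable, and so is $N=P'\cap(N\ot P)$ by \ref{D4}.
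\end{proof}

We also need a little computability theory. Fix a function $r\colon\N\to\N$. A subset of $\N^j$ is \emph{$r$-arithmetical} if it is first-order definable in $(\N,+,\cdot\,,r)$. Finite objects, such as rational numbers and $*$-polynomials over $\mathbb{Q}(i)$, are coded by natural numbers. A real-valued function $f$ on $\N$ is $r$-arithmetical if $\{(n,q)\in\N\times\mathbb{Q}\colon q<f(n)\}$ is. These notions are closed under quantifiers, suprema, and infima over $\N$, and anything computable from finitely many $r$-arithmetical oracles is $r$-arithmetical.

An \emph{$r$-presentation} of $A$ is a generating sequence $x=(x_i)$ of contractions such that $p\mapsto\operatorname{Re}\tau(p(x))$ is $r$-arithmetical. A sequence of contractions $(a_n)$ in $A$ is then called \emph{$r$-arithmetical} if some $r$-arithmetical map assigns to each $(n,m)$ a polynomial $p$ with $\|a_n-p(x)\|_2<2^{-m}$. The operator norm $\|p(x)\|=\sup_k\tau((p(x)^*p(x))^k)^{1/2k}$ is $r$-arithmetical, so by Kaplansky's theorem the approximants can be chosen to be contractions. It also follows that $(A)_1$ and, by taking exponentials, $\U(A)$ contain dense $r$-arithmetical sequences. Quantifiers can be evaluated along these sequences. Hence \emph{the values of a fixed basic formula along $r$-arithmetical sequences form an $r$-arithmetical function}. Clearly the tensor product of two algebras with $r$-presentations has an $r$-presentation.

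\begin{lem}\label{lem:presentation}
Suppose $Q$ has an $r$-presentation and $D\leq Q$ is generated by an $r$-arithmetical sequence. Then adjoining the free generators of $\F_2$ gives an $r$-presentation of $Q*_D(D\ot L\F_2)$.
\end{lem}
\begin{proof}
The element $E_D(a)$ is the point of $D$ nearest to $a$. Searching through polynomials in the generators of $D$ therefore gives an $r$-arithmetical map that approximates $E_D(a)$ to any prescribed accuracy, with control of the operator norm, for each polynomial $a$.

Consider a word $a_0g_1a_1\cdots g_ka_k$ with $k\geq1$, $a_j\in Q$, and $g_j\in\F_2\setminus\{e\}$. Expand it by writing $a_j=E_D(a_j)+(a_j-E_D(a_j))$ for $0<j<k$. The term in which all these letters are centered has trace zero. Every other term can be rewritten with fewer group letters, because $D$ commutes with $\F_2$. This recursion computes traces to any accuracy from finitely many $r$-arithmetical oracles.
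\end{proof}

\section{Definable sets in amalgamated free products}

We will use the tracial case of \cite[Lemma 1.4]{GGKLN26}. It states that for $D\leq Q\leq\widetilde{Q}$ and $D\leq X$, one has a canonical identification
\begin{equation}\label{eqn:change}
    \widetilde{Q}*_DX=\widetilde{Q}*_Q(Q*_DX).
\end{equation}

\begin{prop}\label{prop:commutants}
Let $D_1,\ldots,D_m\leq Q$. Set $Q^{(0)}:=Q$ and
\[
    Q^{(i)}:=Q^{(i-1)}*_{D_i}(D_i\ot L\F_2)\qquad 1\leq i\leq m,
\]
and let $g^{(i)}$ be the pair of free generators adjoined at step $i$. Then every $g^{(i)}$ has spectral gap in $M:=Q^{(m)}$, with relative commutant $D_i$.
\end{prop}
\begin{proof}
Put $Y_i:=Q*_{D_i}(D_i\ot L\F_2)$. By \eqref{eqn:change} we have $Q^{(i)}=Q^{(i-1)}*_QY_i$, so $M$ is the free product of $Y_1,\ldots,Y_m$ over $Q$. Fix $i$, and let $\widetilde{Q}$ be generated by $Q$ and the $Y_j$ with $j\neq i$. Reading \eqref{eqn:change} from right to left gives
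\[
    M=\widetilde{Q}*_QY_i=\widetilde{Q}*_{D_i}(D_i\ot L\F_2).
\]
Sorting reduced words by their first and last group letters, we obtain
\[
    L^2(M)\ominus L^2(D_i)\cong\big(L^2(D_i)\otimes\ell^2(\F_2\setminus\{e\})\big)\oplus\big(\ell^2(\F_2)\otimes\mathcal{K}\otimes\ell^2(\F_2)\big)
\]
for some Hilbert space $\mathcal{K}$. The conjugation action of $\F_2$ on the first summand is a sum of quasi-regular representations with cyclic stabilizers. On the second summand it is a multiple of the regular representation. Both are weakly contained in the regular representation, so the non-amenability of $\F_2$ yields \eqref{eqn:gap} with $E_{D_i}$ on the left.
\end{proof}

For a tuple $w=(w_1,\ldots,w_k)$ we write $\T^kw:=\{(\alpha_1w_1,\ldots,\alpha_kw_k)\colon\alpha\in\T^k\}$. Up to such phases, any countable set of unitary tuples can be made definable.

\begin{prop}\label{prop:wiring}
Let $(w^{(n)})_{n\in\Z}$ be $k$-tuples of unitaries in a separable algebra $Q_0$. There is a separable $\II$ factor $M\geq Q_0$ such that:
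\begin{enumerate}[label=(\alph*)]
    \item some tuple has spectral gap in $M$ with trivial relative commutant;
    \item the closure of $\bigcup_n\T^kw^{(n)}$ is definable in $M$.
\end{enumerate}
Any $r$-presentation of $Q_0$ in which $(w^{(n)})$ is $r$-arithmetical extends to an $r$-presentation of $M$.
\end{prop}
\begin{proof}
Let $Q:=Q_0\ot L\F_2\ot L\Z$, and denote the generators of $\F_2$ by $a,b$ and the generator of $\Z$ by $v$. The elements $s_n:=a^nba^{-n}$, $n\in\Z$, freely generate a subgroup $\Lambda\leq\F_2$. For $1\leq j\leq k$ let $\pi_j\colon\Lambda\to\U(Q_0)$ be the homomorphism with $\pi_j(s_n)=w_j^{(n)}$, and set
\[
    K_j:=\{\pi_j(g)g\colon g\in\Lambda\}''.
\]
Let $M$ be obtained by applying Proposition~\ref{prop:commutants} to the subalgebras
\[
    \C,\quad Q_0,\quad W^*(a),\quad W^*(v),\quad W^*(av),\quad K_1,\ldots,K_k.
\]
The first of these gives (a), so $M$ is a $\II$ factor, and all of them are definable in $M$. The statement about presentations follows from Lemma~\ref{lem:presentation}.

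By \ref{D2} and \ref{D4}, the function
\[
    f(w):=\inf_{\tilde{w},x,y}\Big(\|w-\tilde{w}\|_2+\|xy-E_{W^*(av)}(xy)\|_2+\sum_{j=1}^k\|\tilde{w}_jxbx^*-E_{K_j}(\tilde{w}_jxbx^*)\|_2\Big)
\]
is definable, where $\tilde{w}\in\U(Q_0)^k$, $x\in\U(W^*(a))$, and $y\in\U(W^*(v))$. It vanishes on $\T^kw^{(n)}$, as one sees by taking $x=a^n$ and $y=v^n$.

Conversely, suppose that $\tilde{w},x,y$ make the above expression small. In terms of Fourier coefficients,
\[
    \|E_{W^*(av)}(xy)\|_2^2=\sum_n|\hat{x}(n)|^2|\hat{y}(n)|^2\leq\max_n|\hat{x}(n)|^2.
\]
So $x$ is close to $\T a^n$ for some $n$, and $xbx^*$ is close to $s_n$. The unitaries $\pi_j(g)g$ form an orthonormal basis of $L^2(K_j)$, whence
\[
    \|E_{K_j}(\tilde{w}_js_n)\|_2=|\tau(w_j^{(n)*}\tilde{w}_j)|.
\]
This number is close to $1$, so $\tilde{w}_j$ is close to $\T w_j^{(n)}$. None of these estimates depend on $n$, and (b) follows from \ref{D1}.
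\end{proof}

\section{Expanders and almost hyperfinite tuples}

Fix $\lambda:=10^{-6}$. For a $d$-tuple $t$ of unitaries in $A$, define a self-adjoint contraction on $L^2(A)$ by
\[
    T_tx:=\frac{1}{2d}\sum_{j=1}^d(t_jxt_j^*+t_j^*xt_j).
\]
It satisfies
\begin{equation}\label{eqn:energy}
    \|x-T_tx\|_2\leq\|[t,x]\|_2\qquad\text{and}\qquad\|[t,x]\|_2^2=2\langle x-T_tx,x\rangle.
\end{equation}
We call $z\in\U(F)^d$ an \emph{expander} of a matrix algebra $F$ if $\|T_zx-\tau(x)\|_2\leq\lambda\|x\|_2$ for all $x\in F$. By a theorem of Hastings \cite{Has07}, there is a $d$ such that all sufficiently large matrix algebras have an expander. The finitely many remaining sizes can be handled with Weyl unitaries, after repeating tuples and replacing $d$ by a multiple. We fix a $d$ for which every matrix algebra has an expander.

If $z$ is an expander of $F\leq A$, then $A=F\otimes(F'\cap A)$, and so
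\begin{equation}\label{eqn:expander}
    \|T_zx-E_{F'\cap A}(x)\|_2\leq\lambda\|x\|_2\qquad\text{and}\qquad\|x-E_{F'\cap A}(x)\|_2\leq2\|x-T_zx\|_2
\end{equation}
for all $x\in A$. A \emph{dyadic subfactor} is a unital copy of some $M_{2^n}(\C)$.

\begin{lem}\label{lem:separated}
Let $F$ and $G$ be dyadic subfactors of a $\II$ factor $A$ with $\dim G<\dim F$, and let $z$ be an expander of $F$. Then $\|z-E_G(z)\|_2\geq\frac15$.
\end{lem}
\begin{proof}
Put $\eta:=\|z-E_G(z)\|_2$. By \eqref{eqn:energy} and \eqref{eqn:expander}, each $x\in\U(G'\cap A)$ is within $2\eta+\lambda$ of $F'\cap A$. Thus \eqref{eqn:averaging} gives $\|w-E_G(w)\|_2\leq4\eta+2\lambda$ for all $w\in\U(F)$. On the other hand, summing over an orthonormal basis of $F$ consisting of unitaries gives
\[
    \sum_w\|E_G(w)\|_2^2\leq\dim G\leq\tfrac14\dim F.
\]
Hence $4\eta+2\lambda\geq\sqrt{3}/2$.
\end{proof}

The next lemma is false in $(M\ot P)^\omega$. Its proof is a low-rank version of Haagerup's Cauchy--Schwarz inequality from \cite{Haa85}.

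\begin{lem}\label{lem:low_rank}
Let $M$ and $P$ be $\II$ factors. Let $F_i\cong M_{k_i}(\C)$ and $G_i$ be commuting matrix subfactors of $M$ with $\lim_\omega(\dim G_i)/k_i=0$, and put $\mathbf{G}:=\prod_\omega G_i$. If $t\in\U(M^\omega)^d$ is represented by expanders of the $F_i$, then
\[
    \|E_{\mathbf{G}\ot P}(utu^*)\|_2^2\leq\sqrt{\lambda}\qquad u\in\U(M^\omega\ot P).
\]
\end{lem}
\begin{proof}
Let $z$ be an expander of $M_k(\C)$, acting on $\mathcal{H}=\C^k\otimes\mathcal{H}_0$, and let $Y_1,\ldots,Y_d$ be contractions on a Hilbert space $\mathcal{K}$. We first claim that if $\xi\in\mathcal{H}\otimes\mathcal{K}$ is a sum of $\rho$ elementary tensors, then
\begin{equation}\label{eqn:low_rank}
    \frac1d\sum_{j=1}^d|\langle(z_j\otimes Y_j)\xi,\xi\rangle|\leq\Big(\lambda+\frac{\rho}{k}\Big)^{1/2}\|\xi\|^2.
\end{equation}
View $\xi$ as a Hilbert--Schmidt operator $\overline{\mathcal{K}}\to\mathcal{H}$, and let $h:=(\xi\xi^*)^{1/2}$, which has rank at most $\rho$. By polar decomposition, the $j$th inner product equals $\Tr(hz_jhY_j')$ for a contraction $Y_j'$ on $\mathcal{H}$. Its modulus is therefore at most
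\[
    \|h^{1/2}z_jh^{1/2}\|_{\mathrm{HS}}\,\|h^{1/2}Y_j'h^{1/2}\|_{\mathrm{HS}}\leq\Tr(z_j^*hz_jh)^{1/2}\|h\|_{\mathrm{HS}}.
\]
So the left side of \eqref{eqn:low_rank} is at most $\langle T_zh,h\rangle_{\mathrm{HS}}^{1/2}\|\xi\|$. The projection of $h$ onto $1\otimes\mathrm{HS}(\mathcal{H}_0)$ has squared norm
\[
    \tfrac1k\|(\Tr\otimes\operatorname{id})(h)\|_{\mathrm{HS}}^2\leq\tfrac1k\Tr(h)^2\leq\tfrac{\rho}{k}\|\xi\|^2,
\]
and $T_z$ has norm at most $\lambda$ on the orthogonal complement. This proves \eqref{eqn:low_rank}.

Now let $y:=E_{\mathbf{G}\ot P}(utu^*)$, so that $\|y\|_2^2=\frac1d\sum_j\langle t_ju^*y_j^*,u^*\rangle$. By density, it suffices to show that
\[
    \frac1d\sum_j|\langle t_j\xi y_j^*,\xi\rangle|\leq\sqrt{\lambda}\|\xi\|_2^2
\]
for every finite sum $\xi=\sum_{l=1}^m\xi_l\otimes p_l$ with $\xi_l\in M^\omega$ and $p_l\in P$. Work inside $(M\ot P)^\omega$, and represent $y$ by tuples of contractions in $G_i\otimes P$. At coordinate $i$ we have
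\[
    L^2(M\ot P)=L^2(G_i'\cap M)\otimes L^2(G_i\otimes P).
\]
Here $F_i$ acts from the left on the first leg, and $G_i\otimes P$ acts from the right on the second. The $i$th coordinate of $\xi$ lies in $L^2(G_i'\cap M)\otimes G_i\otimes\operatorname{span}\{p_1,\ldots,p_m\}$. So \eqref{eqn:low_rank} applies with $\rho=m\dim G_i$, and we conclude by letting $i\to\omega$.
\end{proof}

Let $A$ be a $\II$ factor. We call $t\in\U(A)^d$ \emph{almost hyperfinite} if there is a dyadic subfactor $F\leq A$ with
\[
    \sup_{x\in(F'\cap A)_1}\|[t,x]\|_2<\frac{1}{100}.
\]
In the presence of spectral gap and factoriality, this fixed error can be removed.

\begin{lem}\label{lem:matricial}
Let $\mathbf{A}=\prod_\omega A_i$ be an ultraproduct of $\II$ factors, and let $t\in\U(\mathbf{A})^d$ be represented by almost hyperfinite tuples. Suppose $C:=t'\cap\mathbf{A}$ is a factor and
\[
    \|x-E_C(x)\|_2\leq2\|x-T_tx\|_2\qquad x\in\mathbf{A}.
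\]
Then there are dyadic subfactors $H_i\leq A_i$ such that $t$ lies in $\prod_\omega H_i$.
\end{lem}
\begin{proof}
Let $F_i\leq A_i$ witness almost hyperfiniteness. The factors $\mathbf{F}:=\prod_\omega F_i$ and $C_0:=\prod_\omega(F_i'\cap A_i)$ are each other's relative commutants. By \eqref{eqn:energy}, every unitary in $C_0$ is within $\frac{1}{50}$ of $C$. We may therefore apply Popa's intertwining theorem \cite[Section 2]{Pop06} (see \cite[Section 1.5]{Pop14} for a statement without separability). It provides projections $c_0\in C_0$ and $c\in C$, a normal unital $*$-homomorphism $\theta\colon c_0C_0c_0\to cCc$, and a non-zero partial isometry $v\in c\mathbf{A}c_0$ such that
\[
    vx=\theta(x)v\qquad x\in c_0C_0c_0.
\]

Put $D:=\theta(c_0C_0c_0)'\cap c\mathbf{A}c$. This algebra contains $e:=vv^*$ and each $t_jc$. Since $(c_0C_0c_0)'\cap c_0\mathbf{A}c_0=\mathbf{F}c_0$, we have $v^*v=fc_0$ for a projection $f\in\mathbf{F}$, and $v^*Dv=f\mathbf{F}fc_0$. In particular, $eDe$ is a factor. Hence so is $Ds$, where $s$ is the central support of $e$ in $D$. As $s\leq c$ commutes with each $t_jc$, we have $s\in C$.

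Since $Ds$ is a finite factor, there are a projection $e_1\leq e$ in $D$ and finitely many $a_k\in D$ with $a_k^*a_k=e_1$ and $\sum_ka_ka_k^*=s$. Write $v^*e_1v=f_1c_0$ with $f_1\in\mathbf{F}$ a projection. Since $C_0$ is a $\II$ factor, there is a projection $c_1\leq c_0$ in $C_0$ such that $\theta(c_1)s\in C$ has trace $1/m$ for some integer $m$. Since $C$ is a factor, there are $w_1,\ldots,w_m\in C$ with $w_l^*w_l=\theta(c_1)s$ and $\sum_lw_lw_l^*=1$.

The partial isometries $y_{l,k}:=w_la_kv$ all have initial projection $f_1c_1$, and their final projections sum to $1$. Using that $t_j$ commutes with $C$ and that $a_k^*t_ja_{k'}\in D$, we find
\[
    y_{l,k}^*t_jy_{l',k'}=\delta_{l,l'}\,(v^*a_k^*t_ja_{k'}v)\,c_1\in\mathbf{F}c_1.
\]
Relabeling the $y_{l,k}$ as $y_1,\ldots,y_n$, we conclude that $t_j\in\sum_{\alpha,\beta}y_\alpha\mathbf{F}y_\beta^*$ for every $j$.

Represent $f_1$ and $c_1$ by projections $f_{1,i}\in F_i$ and $c_{1,i}\in F_i'\cap A_i$. Shrinking $c_{1,i}$ by a vanishing amount, we may assume $\tau(f_{1,i}c_{1,i})\leq1/n$. Choose partial isometries $y_{1,i},\ldots,y_{n,i}\in A_i$ with initial projection $f_{1,i}c_{1,i}$ and orthogonal ranges, and let $y_\alpha'$ be their classes in $\mathbf{A}$. After multiplying them on the left by a unitary lift of $\sum_\alpha y_\alpha y_\alpha'^*$, they represent the $y_\alpha$. Then $G_i:=\sum_{\alpha,\beta}y_{\alpha,i}F_iy_{\beta,i}^*$ is a finite dimensional $*$-subalgebra of $A_i$, and $t$ lies in $\prod_\omega G_i$.

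Finally, slightly shrinking the matrix units of $G_i$ so that their supports have dyadic trace produces a dyadic subfactor $H_i$ that contains $(G_i)_1$ up to an error of $2^{-i}$.
\end{proof}

For anticommuting self-adjoint unitaries $p,q$, let $E_{p,q}(x):=\frac14(x+pxp+qxq+pqxqp)$ be the expectation onto their relative commutant. For unitary $d$-tuples $t$ and $t^+$, define a formula $\chi(t,t^+):=\max(\chi_1,\chi_2,\chi_3)$ by
\begin{align*}
    \chi_1&:=\sup_x\big(\|T_t(x-T_tx)\|_2-\lambda\|x-T_tx\|_2\big),\\
    \chi_2&:=\sup_x\inf_y\big(\|x-\tau(x)\|_2-\|[x,y]\|_2+4\|y-T_ty\|_2-6\|x-T_tx\|_2\big),\\
    \chi_3&:=\inf_{p,q}\max\Big(\|p-T_tp\|_2,\ \|q-T_tq\|_2,\ \sup_x\|T_{t^+}x-E_{p,q}(T_tx)\|_2-2\lambda\Big).
\end{align*}
Here $x$ and $y$ range over the unit ball, and $p,q$ over anticommuting self-adjoint unitaries.

\begin{prop}\label{prop:step}
There is a $\delta_0>0$ such that the following hold in every $\II$ factor $A$.
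\begin{enumerate}[label=(\alph*)]
    \item If $t$ and $t^+$ are expanders of dyadic subfactors $F\leq F^+$ with $\dim F^+=4\dim F$, then $\chi(t,t^+)\leq0$.
    \item If $t$ is almost hyperfinite and $\chi(t,t^+)<\delta_0$, then $t^+$ is almost hyperfinite.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{(a):} We have $\chi_1\leq0$ by \eqref{eqn:expander}. Taking $p,q\in F'\cap F^+$ in the same inequality gives $\chi_3\leq0$. For $\chi_2$, let $x\in(A)_1$ and $x_0:=E_{F'\cap A}(x)$. Since $F'\cap A$ is a factor, \eqref{eqn:averaging} gives
\[
    \inf_{y\in\U(F'\cap A)}\big(\|x-\tau(x)\|_2-\|[x,y]\|_2\big)\leq3\|x-x_0\|_2\leq6\|x-T_tx\|_2.
\]

\noindent\textbf{(b):} Suppose no $\delta_0$ works. Then there are $\II$ factors $A_i$ and tuples $t^{(i)},t^{+(i)}$ with $\chi(t^{(i)},t^{+(i)})<2^{-i}$, such that $t^{(i)}$ is almost hyperfinite and $t^{+(i)}$ is not. Let $t$ and $t^+$ be their classes in $\mathbf{A}:=\prod_\omega A_i$, and put $C:=t'\cap\mathbf{A}$. Then $\chi(t,t^+)\leq0$.

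By \eqref{eqn:energy}, the closure of the range of $1-T_t$ is $L^2(\mathbf{A})\ominus L^2(C)$. Since $\chi_1\leq0$, the operator $T_t$ has norm at most $\lambda$ there. Thus $\|x-E_C(x)\|_2\leq2\|x-T_tx\|_2$ for all $x$. If $x$ is a central contraction in $C$, it follows that $\|[x,y]\|_2\leq4\|y-T_ty\|_2$ for all $y$, and so $\chi_2\leq0$ forces $x\in\C$. Hence $C$ is a factor, and Lemma~\ref{lem:matricial} gives dyadic subfactors $H_i$ with $t$ in $\prod_\omega H_i$.

Near-minimizers for $\chi_3$ in the $A_i$ yield anticommuting self-adjoint unitaries $p,q\in C$ with
\[
    \|T_{t^+}x-E_{p,q}(T_tx)\|_2\leq2\lambda\qquad x\in(\mathbf{A})_1.
\]
The factor $C$ contains $\prod_\omega(H_i'\cap A_i)$, and all unital embeddings of $M_2(\C)$ into $C$ are unitarily conjugate in $C$. After conjugating the $H_i$ by a lift of a unitary in $C$, we may therefore assume that $p$ and $q$ are represented by anticommuting self-adjoint unitaries $p_i,q_i\in H_i'\cap A_i$.

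Let $K_i$ be the dyadic subfactor generated by $H_i$, $p_i$, and $q_i$. Every contraction $x\in\prod_\omega(K_i'\cap A_i)$ satisfies $E_{p,q}(T_tx)=x$, and hence $\|[t^+,x]\|_2^2\leq4\lambda$ by \eqref{eqn:energy}. Consequently
\[
    \lim_\omega\sup_{x\in(K_i'\cap A_i)_1}\|[t^{+(i)},x]\|_2\leq2\sqrt{\lambda}<\frac{1}{100},
\]
contradicting the choice of $t^{+(i)}$.
\end{proof}

\section{Tensor products with arbitrary factors}

Write $R=\overline{\bigotimes}\,M_2(\C)$, and let $R_n\cong M_{2^n}(\C)$ be the product of the first $n$ tensor factors. Choose an expander $z^{(n)}$ of each $R_n$, with $z^{(0)}=\mathbf{1}:=(1,\ldots,1)$. For $X\subset\N^j$ set
\[
    Z_n:=\T^dz^{(n)},\qquad Z:=\bigcup_{n\in\N}Z_n,\qquad Z_X:=\bigcup_{(n_1,\ldots,n_j)\in X}Z_{n_1}\times\cdots\times Z_{n_j}.
\]
Each $Z_n$ is a compact set of expanders of $R_n$. By Lemma~\ref{lem:separated}, these sets have mutual distances at least $\frac15$.

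Fix a separable $\II$ factor $P$. Let $r\colon\N\to\N$ encode rational approximations, to every accuracy, of the matrix entries of all $z^{(n)}$ and of all moments of a generating sequence of contractions in $P$. Put
\[
    W:=\{(m,n,m+n,mn,r(m))\colon m,n\in\N\}.
\]
Apply Proposition~\ref{prop:wiring} to $Q_0=R$ and an $r$-computable enumeration of the tuples $(z^{(n_1)},\ldots,z^{(n_5)})$ with $(n_1,\ldots,n_5)\in W$. We obtain a separable $\II$ factor $M\geq R$ that has an $r$-presentation and satisfies the hypothesis of Lemma~\ref{lem:legs}, and in which $Z_W$ is definable. We will compare
\[
    A:=M\ot P\qquad\text{and}\qquad B:=M^\omega\ot P.
\]
Note that $A$ has an $r$-presentation in which $(z^{(n)})$ is $r$-arithmetical.

\begin{lem}\label{lem:arithmetic}
For every $r$-arithmetical set $X\subset\N^j$ there is a definable function $f_X$ on $M$ that equals $1$ on $Z_X$ and $0$ on $Z^j\setminus Z_X$. If $X$ is non-empty, then $Z_X$ is definable in $M$ and in $A$.
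\end{lem}
\begin{proof}
The set $Z$ is a coordinate projection of $Z_W$, so it is definable. Since the $Z_n$ are uniformly separated, we can take $f_W$ to be a continuous function of $\dist(\,\cdot\,,Z_W)$. For the equality relation we can take a continuous function of the formula
\[
    \dist(t,\T^ds)=\Big(2-\frac2d\sum_j|\tau(t_j^*s_j)|\Big)^{1/2}\qquad s,t\in\U(M)^d.
\]
The class of sets $X$ admitting such an $f_X$ is closed under Boolean operations and under adding, permuting, and identifying variables. It is also closed under projections, by taking suprema over $Z$. It therefore contains all sets definable in $(\N,W)$, which are exactly the $r$-arithmetical sets. For the last assertion, apply \ref{D1} to $\dist(\,\cdot\,,Z^j)+|1-f_X|$, and then use Lemma~\ref{lem:legs} and \ref{D4}.
\end{proof}

\begin{lem}\label{lem:standard}
The set $Z$ is definable in $B$. Moreover, there are definable functions $f_<$ and $f_\in$ on $B$ such that:
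\begin{enumerate}[label=(\alph*)]
    \item for $s\in Z_m$ and $t\in Z_n$, the value $f_<(s,t)$ is $1$ if $m<n$ and $0$ otherwise;
    \item for every $S\subset\N$ there is an $x\in(B)_1^d$ with $f_\in(t,x)=1_S(n)$ for all $n\in\N$ and $t\in Z_n$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:legs}, \ref{D3}, and \ref{D4}, the set $Z^\omega$ is definable in $B$. So is the Lipschitz function
\[
    e(t):=\inf_{u\in\U(B)}\|utu^*-E_P(utu^*)\|_2.
\]
Each $R_n$ can be unitarily conjugated into the $\II$ factor $P$, and so $e=0$ on $Z$. An element of $Z^\omega\setminus Z$ is represented by expanders of $R_{n_i}$ with $\lim_\omega n_i=\infty$. Thus Lemma~\ref{lem:low_rank}, with $G_i=\C$, gives $e>\frac12$ on $Z^\omega\setminus Z$. Applying \ref{D1} to $\dist(\,\cdot\,,Z^\omega)+e$ shows that $Z$ is definable.

Now apply Lemma~\ref{lem:arithmetic} to the order relation and to the set of pairs $(n,m)$ such that $2^n$ occurs in the binary expansion of $m$. Extend the two resulting functions to $B$ using \ref{D3} and \ref{D4}, and call them $f_<$ and $f_\in$. Then (a) is immediate. For (b), take $x=(z^{(m_i)})_i$ with $m_i:=\sum_{n\in S,\,n\leq i}2^n$.
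\end{proof}

\begin{prop}\label{prop:inequivalent}
One has $A\not\equiv B$.
\end{prop}
\begin{proof}
Throughout, the letters $s$, $t$, and $z$ denote $d$-tuples of unitaries.

\smallskip
\noindent\textbf{Step 1: Properties of $B$.}
Let $\delta_0$ be as in Proposition~\ref{prop:step}. Choose a rational $0<\delta\leq10^{-4}$ such that moving each argument by at most $3\delta$ changes $\chi$ by at most $\delta_0/2$, and changes $f_<$ and $f_\in$ by at most $\frac{1}{20}$. By Lemma~\ref{lem:standard}, there are basic formulas $\iota,o,\varphi$ and a finite tuple $c$ in $(B)_1$ such that, on all of $B$,
\[
    |\iota(t,c)-\dist(t,Z)|\leq\tfrac{\delta}{2},\qquad|o(s,t,c)-f_<(s,t)|\leq\tfrac{1}{20},\qquad|\varphi(t,x,c)-f_\in(t,x)|\leq\tfrac{1}{20}.
\]
Call a formula $\psi(t,b)$, where $b$ is any finite tuple of variables, \emph{tame} if in every $\II$ factor
\[
    |\psi(t,b)-\psi(s,b)|\leq200\dist(t,\T^ds).
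\]
We claim that the following statements hold in $B$, where $t,t_1,t_2,t_3$ range over the tuples with $\iota(\,\cdot\,,c)<2\delta$.
\begin{enumerate}[label=(B\arabic*)]
    \item\label{B1} $\iota(\mathbf{1},c)\leq\delta/2$.
    \item\label{B2} For each $t$ there is a $t^+$ with $\iota(t^+,c)\leq\delta/2$, $o(t,t^+,c)\geq0.9$, and $\chi(t,t^+)\leq\delta_0/2$.
    \item\label{B3} If $o(t_1,t_2,c)>0.1$ and $o(t_2,t_3,c)>0.1$, then $o(t_1,t_3,c)\geq0.9$.
    \item\label{B4} If $o(t_1,t_2,c)>0.1$, then $\|ut_1u^*-t_2\|_2\geq0.19$ for every unitary $u$.
    \item\label{B5} If $\psi$ is tame, then for each $b$ there is an $x$ such that, for all $t$,
    \[
        \psi(t,b)>0.6\ \Rightarrow\ \varphi(t,x,c)\geq0.9\qquad\text{and}\qquad\psi(t,b)<0.4\ \Rightarrow\ \varphi(t,x,c)\leq0.1.
    \]
\end{enumerate}
Statement \ref{B1} holds because $\mathbf{1}\in Z$. Each $t$ under consideration is within $3\delta$ of $Z_n$ for a unique $n=n(t)$, and $o(t_1,t_2,c)$ is within $0.1$ of the truth value of $n(t_1)<n(t_2)$. This gives \ref{B3}, and \ref{B4} follows from Lemma~\ref{lem:separated}. For \ref{B2}, take $t^+=z^{(n(t)+1)}$ and use Proposition~\ref{prop:step}.(a). For \ref{B5}, observe that
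\[
    |\psi(t,b)-\psi(z^{(n(t))},b)|\leq600\delta<0.1,
\]
and apply Lemma~\ref{lem:standard}.(b) to $S=\{n\colon\psi(z^{(n)},b)\geq\frac12\}$.

\smallskip
\noindent\textbf{Step 2: A diagonal formula in $A$.}
Consider the basic formula
\[
    \beta(t,z):=\inf_u\sup_x\big(\|[utu^*,x]\|_2-4\|x-T_zx\|_2\big),
\]
where $u$ ranges over unitaries and $x$ over contractions. By \eqref{eqn:expander}, its value in $A$ for $z\in Z_n$ is
\[
    \beta_n(t):=\inf_{u\in\U(A)}\ \sup_{x\in(R_n'\cap A)_1}\|[utu^*,x]\|_2.
\]
This quantity is non-increasing in $n$, and $t$ is almost hyperfinite if and only if $\beta_n(t)<0.01$ for some $n$.

Fix dense $r$-arithmetical sequences in $(A)_1$ and $\U(A)$, and call their terms \emph{special}. Let $(c_k,x_k)_{k\in\N}$ be a computable enumeration of all pairs of tuples of special contractions having the same lengths as $c$ and $x$. We recursively define integers $0=n_0<n_1<\cdots$ and a set $Y\subset\{(n_k,n_{k+1})\colon k\in\N\}$.

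Say that stage $k$ is \emph{active} if there are a tuple $t$ of special unitaries and an $n>n_k$ such that, in $A$,
\begin{equation}\label{eqn:active}
    \iota(t,c_k)<\delta,\qquad\beta_{n_k}(t)>0.04,\qquad\beta_n(t)<0.01.
\end{equation}
In this case, let $(s^{(k)},n_{k+1})$ be the first such pair $(t,n)$ in a fixed computable enumeration, and declare
\begin{equation}\label{eqn:diagonal}
    (n_k,n_{k+1})\in Y\quad\Longleftrightarrow\quad\varphi(s^{(k)},x_k,c_k)\leq\tfrac12.
\end{equation}
If stage $k$ is not active, let $n_{k+1}:=n_k+1$ and leave $(n_k,n_{k+1})$ out of $Y$. This recursion consults only the values of the three basic formulas $\iota,\beta,\varphi$ along $r$-arithmetical sequences. Hence $Y$ is $r$-arithmetical.

Define $\psi_0(t)$ to be the truncation to $[0,1]$ of
\[
    \sup_{(m,n)\in Y}100\min\big(\beta_m(t)-0.03,\ 0.02-\beta_n(t)\big),
\]
with $\psi_0:=0$ if $Y$ is empty. This is a supremum of a formula over $Z_Y$, so $\psi_0$ is definable in $A$ by Lemma~\ref{lem:arithmetic}.

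Suppose stage $k$ is active and $t=s^{(k)}$. By the monotonicity of $\beta_n(t)$, any pair $(m,n)\in Y$ from an earlier stage has $\beta_n(t)>0.04$, and any pair from a later stage has $\beta_m(t)<0.01$. All such pairs contribute negative values to the supremum. The pair $(n_k,n_{k+1})$, if it lies in $Y$, contributes more than $1$. So \eqref{eqn:diagonal} gives
\begin{equation}\label{eqn:disagree}
    \psi_0(s^{(k)})=\begin{cases}1&\text{if }\varphi(s^{(k)},x_k,c_k)\leq\frac12,\\0&\text{otherwise.}\end{cases}
\end{equation}

Choose a formula $\psi_1$ and parameters $b_0$ in $(A)_1$ with $|\psi_1(t,b_0)-\psi_0(t)|\leq0.1$ for all $t$, and set
\[
    \psi(t,b):=\inf_s\big(\psi_1(s,b)+200\dist(t,\T^ds)\big).
\]
This formula is tame. Since $\psi_0$ is $200$-Lipschitz and $\T^d$-invariant, we still have $|\psi(t,b_0)-\psi_0(t)|\leq0.1$ for all $t$ in $A$.

\smallskip
\noindent\textbf{Step 3: Comparison.}
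For this $\psi$, each of \ref{B1}--\ref{B5} yields an inequality $\theta_j(c)\leq0$ for a formula $\theta_j$. These are obtained by writing an implication ``$f<a\Rightarrow g\leq a'$'' as $\min(a-f,g-a')\leq0$. For instance,
\[
    \theta_2(c)=\sup_t\min\Big(2\delta-\iota(t,c),\ \inf_{t^+}\max\big(\iota(t^+,c)-\tfrac{\delta}{2},\ 0.9-o(t,t^+,c),\ \chi(t,t^+)-\tfrac{\delta_0}{2}\big)\Big).
\]
Suppose, toward a contradiction, that $A\equiv B$. Then $\inf_c\max_j\theta_j(c)\leq0$ in $A$. So there is a tuple $c'$ of special contractions in $A$ with $\theta_j(c')<\frac12\min(\delta,\delta_0)$ for $j=1,\ldots,5$.

Let $I:=\{t\in\U(A)^d\colon\iota(t,c')<\delta\}$, and write $s\lhd t$ if $o(s,t,c')>\frac12$. The five inequalities imply:
\begin{enumerate}[label=(A\arabic*)]
    \item\label{A1} $\mathbf{1}\in I$.
    \item\label{A2} For each $t\in I$ there is a $t^+\in I$ with $t\lhd t^+$ and $\chi(t,t^+)<\delta_0$.
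    \item\label{A3} The relation $\lhd$ is transitive on $I$.
    \item\label{A4} If $s,t\in I$ and $s\lhd t$, then $\|usu^*-t\|_2\geq0.18$ for all $u\in\U(A)$.
    \item\label{A5} There is a tuple $x'$ of special contractions such that, for all $t\in I$,
    \[
        \psi_0(t)=1\ \Rightarrow\ \varphi(t,x',c')>\tfrac12\qquad\text{and}\qquad\psi_0(t)=0\ \Rightarrow\ \varphi(t,x',c')<\tfrac12.
    \]
\end{enumerate}
For \ref{A5} we took $b=b_0$ and used the density of the special contractions.

Choose $k$ with $(c_k,x_k)=(c',x')$. We claim that stage $k$ is active. By \ref{A1}, \ref{A2}, and Proposition~\ref{prop:step}.(b), there is an infinite sequence $\mathbf{1}=t^{(0)}\lhd t^{(1)}\lhd\cdots$ of almost hyperfinite tuples in $I$. By \ref{A3} and \ref{A4}, their unitary orbits have mutual distances at least $0.18$. If $\beta_{n_k}(t^{(l)})\leq0.04$ for every $l$, then by \eqref{eqn:averaging} each of these orbits would come within $0.05$ of $(R_{n_k})_1^d$. This compact set would then contain infinitely many points at mutual distances at least $0.08$, which is impossible.

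Hence some $t^{(l)}$ satisfies \eqref{eqn:active} for a suitable $n$. These conditions are open, so they are also satisfied by a tuple of special unitaries, and the claim follows. Now $s^{(k)}\in I$, and \eqref{eqn:disagree} contradicts \ref{A5}.
\end{proof}

\begin{thm}[{Theorem~\ref{introthm:A}}]\label{thm:main}
For a separable finite factor $P$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
    \item $P$ is finite dimensional;
    \item $M\ot P\equiv N\ot P$ for all $\II$ factors $M\equiv N$;
    \item $M\ot P\equiv N\ot P$ for every elementary inclusion $M\preceq N$ of separable full $\II$ factors.
\end{enumerate}
\end{thm}
\begin{proof}
Ultrapowers commute with matrix amplifications, which gives (i)$\Rightarrow$(ii), and (iii) is a special case of (ii). It remains to show that (iii) fails when $P$ is a $\II$ factor. Let $M$ be the factor constructed above.

Every separable subalgebra of $M^\omega\ot P$ lies in $N_0\ot P$ for some separable $N_0\leq M^\omega$. Applying the L\"owenheim--Skolem theorem alternately in $M^\omega$ and in $M^\omega\ot P$, we therefore find separable algebras $N_k\preceq M^\omega$ and $B_k\preceq M^\omega\ot P$ with $N_1=M$ and
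\[
    N_k\ot P\leq B_k\leq N_{k+1}\ot P\qquad k\geq1.
\]
Let $N:=(\bigcup_kN_k)''$. By the elementary chain theorem, $M\preceq N\preceq M^\omega$ and $N\ot P\preceq M^\omega\ot P$. The factors $M$ and $N$ are full by Lemma~\ref{lem:legs}, and $M\ot P\not\equiv N\ot P$ by Proposition~\ref{prop:inequivalent}.
\end{proof}

\begin{rem}
The separability of $P$ cannot be dropped from Theorem~\ref{thm:main}. Indeed, let $P$ be the tensor product of a family of separable $\II$ factors in which every isomorphism class occurs infinitely often. Then $M\ot P\cong P$ for every separable $\II$ factor $M$, so (iii) holds. We also used the factoriality of $P$, and we make no claim about algebras $P$ with non-trivial center.$\hfill\blacksquare$
\end{rem}

\section{Tensor products with full factors}

The sentence in the next proof asserts that there is a tuple $a$ such that every unitary $d$-tuple commuting with $a$ can be approximately conjugated into the relative bicommutant of $a$.

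\begin{thm}[{Theorem~\ref{introthm:B}}]\label{thm:full}
Let $P$ be a separable full $\II$ factor. Then $R\ot P\not\equiv R^\omega\ot P$ for every free ultrafilter $\omega\in\beta\N\setminus\N$.
\end{thm}
\begin{proof}
By \cite[Theorem 2.1]{Con76}, some tuple $g\in\U(P)^m$ has spectral gap in $P$ with trivial relative commutant. Let $\kappa$ be as in \eqref{eqn:gap}, and write $\partial_a(x):=\kappa\big(\sum_{l=1}^m\|[a_l,x]\|_2^2\big)^{1/2}$. Consider the sentence
\[
    \sigma:=\inf_a\sup_t\inf_u\sup_x\Big(\|[utu^*,x]\|_2-2\partial_a(x)-2\sum_{j=1}^d\partial_a(t_j)\Big),
\]
where $a$ ranges over unitary $m$-tuples, $t$ over unitary $d$-tuples, $u$ over unitaries, and $x$ over contractions.

In $R\ot P$ take $a=g$, so that $\|x-E_R(x)\|_2\leq\partial_g(x)$ for all $x$. Given $t$ and $\varepsilon>0$, there is an $n$ with $\|t-E_{R_n}(t)\|_2\leq\sum_j\partial_g(t_j)+\varepsilon$. Choose a unitary $u$ with $uR_nu^*\leq P$. Since $P$ commutes with $E_R(x)$, we get
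\[
    \|[utu^*,x]\|_2\leq2\|t-E_{R_n}(t)\|_2+2\|x-E_R(x)\|_2\qquad x\in(R\ot P)_1.
\]
Hence $\sigma\leq0$ in $R\ot P$.

Now let $a$ be any tuple in $R^\omega\ot P$. By a diagonal argument, every separable subalgebra of $R^\omega$ is contained in $\mathbf{G}:=\prod_\omega R_{n_i}$ for some sequence $(n_i)$. So we can choose this sequence such that $a$ lies in $\mathbf{G}\ot P$. The algebra $C:=\prod_\omega(R_{n_i}'\cap R)$ commutes with $a$, and $C'\cap(R^\omega\ot P)=\mathbf{G}\ot P$.

Let $t\in\U(C)^d$ be represented by expanders of unital copies of $M_{k_i}(\C)$ in $R_{n_i}'\cap R$, where $k_i:=4^{n_i+i}$. For every unitary $u$, inequality \eqref{eqn:averaging} and Lemma~\ref{lem:low_rank} give
\[
    \sup_{x\in\U(C)}\|[utu^*,x]\|_2\geq\|utu^*-E_{\mathbf{G}\ot P}(utu^*)\|_2\geq\big(1-\sqrt{\lambda}\big)^{1/2}>\tfrac12.
\]
Since $\partial_a$ vanishes on $C$, we conclude that $\sigma\geq\frac12$ in $R^\omega\ot P$.
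\end{proof}

\end{document}
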